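\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[Upper semi-continuity of folding entropy]{Upper semi-continuity of folding entropy\\ via relative entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The {\it folding entropy} is the term that non-invertibility contributes to Ruelle's formula for entropy production. Liao and Wang proved that, for every $C^r$ $(r>1)$ map of a compact manifold, it is upper semi-continuous on each set of measures with uniform degenerate rate. In this paper we give a short proof of their theorem, with no approximation by partitions. We thicken each point to a ball whose radius is proportional to a power of the Jacobian, so that points with the same image receive disjoint balls. This yields an exact formula for the folding entropy in terms of a relative entropy, and the semi-continuity is read off from the formula.

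The formula also bounds the defect of semi-continuity when the degenerate rate is not uniform. An example shows that the bound is sharp for interval maps with $1<r\le2$, and that the theorem fails for $r=1$.
\end{abstract}

\maketitle

\section{Introduction}

A system held away from equilibrium keeps releasing entropy to its surroundings. Ruelle \cite{Ruelle96} computed the rate of this release when the evolution is a differentiable map $f$ of a compact Riemannian manifold $M$. In a state $\mu$, the {\it entropy production} is
\[
e_f(\mu)=F_f(\mu)-\int_M\log|\Jac(D_xf)|\,d\mu(x).
\]
The second term accounts for the contraction of volume. The first, the {\it folding entropy}, is the information about $x$ that is lost when only $fx$ is observed. Steady states arise as limits of other states, so one needs to know how $F_f$ behaves under limits.

Ruelle obtained the upper semi-continuity of $F_f$ under non-degeneracy assumptions on $f$. For a general map, arbitrarily many preimages of a point may gather where the Jacobian is small, and semi-continuity can fail. Liao and Wang \cite{LW} showed that it is restored, for all $C^r$ $(r>1)$ maps, by a uniform integrability condition on the measures. Our purpose is to give a simple proof of this result.

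\subsection{Folding entropy and degenerate rate}
Let $\cP(M)$ be the set of Borel probability measures on $M$, with the weak$^*$ topology. The manifold may have boundary, and no measure is assumed to be invariant. For $\nu\in\cP(M)$, let $f\nu$ be its image under $f$, and let $\nu=\int\nu_y\,d(f\nu)(y)$ be its disintegration along the sets $f^{-1}y$. With $\epsilon$ the partition into points, the folding entropy is
\[
F_f(\nu)=H_\nu(\epsilon\,|\,f^{-1}\epsilon)=\int_M H(\nu_y)\,d(f\nu)(y).
\]
Here $H(\nu_y)=-\sum_x\nu_y\{x\}\log\nu_y\{x\}$ if $\nu_y$ is purely atomic, and $H(\nu_y)=\infty$ otherwise; see \cite{Rok}. We abbreviate
\[
J(x)=|\Jac(D_xf)|,\qquad \Sigma_f=\{J=0\},\qquad \Lambda(\nu)=\int_M\log J\,d\nu\in[-\infty,\infty).
\]

Fix a decreasing sequence $\{V_m\}_{m\ge1}$ of open neighborhoods of $\Sigma_f$ that converges to $\Sigma_f$ in the Hausdorff distance (with $V_m=\emptyset$ if $\Sigma_f=\emptyset$). Given positive numbers $\bar\eta=\{\eta_m\}_{m\ge1}$ tending to zero, the measures with {\it degenerate rate} $\bar\eta$ form the set
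\[
\cP_{\bar\eta}(f)=\Big\{\nu\in\cP(M):\ \Big|\int_{V_m}\log J\,d\nu\Big|\le\eta_m\ \text{ for all }m\ge1\Big\}.
\]
The next two statements are Theorem 1.1 and Corollary 1.2 of \cite{LW}.

\begin{theorem}[Liao--Wang]\label{thm1}
If $f$ is a $C^r$ $(r>1)$ self-map of a compact Riemannian manifold, then $F_f$ is upper semi-continuous on $\cP_{\bar\eta}(f)$ for every $\bar\eta$.
\end{theorem}

\begin{cor}[Liao--Wang]\label{cor1}
For such a map, if $\mu_n\in\cP_{\bar\eta}(f)$ and $\mu_n\to\mu$, then $\limsup_{n\to\infty}e_f(\mu_n)\le e_f(\mu)$.
\end{cor}

The degenerate rate will be used only to see that $\Lambda$ is finite and continuous. The rest is the following statement.

\begin{theorem}\label{thm2}
Let $f$ be a $C^r$ $(r>1)$ self-map of a compact Riemannian manifold $M$. Put $\alpha=\min\{r-1,1\}$, and let $N$ be such that $M$ embeds smoothly in $\R^N$. Then
\[
\nu\mapsto F_f(\nu)+\frac N\alpha\,\Lambda(\nu)
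\]
is finite and upper semi-continuous on $\{\nu\in\cP(M):\Lambda(\nu)>-\infty\}$.
\end{theorem}

Thus the folding entropy lost in a limit is at most $N/\alpha$ times the amount gained by $\Lambda$.

\subsection{The method and earlier work}
The proof in \cite{LW} approximates $F_f$ by pulling back dyadic partitions. It estimates the entropy of a degenerate component around $\Sigma_f$, sums over all scales the entropy released as this component shrinks, and proves that the remaining terms decrease under refinement. We replace these steps by one identity. For the normalized Lebesgue measure $\lambda$ on a ball $B\subset\R^N$ and an explicit continuous map $\Phi$ of $M\times B$,
\[
F_f(\nu)+\frac N\alpha\,\Lambda(\nu)=\text{constant}-R\big(\Phi(\nu\times\lambda)\,\big\|\,f\nu\times\lambda\big),
\]
where $R$ is the relative entropy. Both arguments of $R$ depend continuously on $\nu$, and $R$ is a supremum of continuous functions.

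The ingredients are classical. The map $\Phi$ imitates the solenoid construction \cite{Smale}, with a contraction rate that vanishes on $\Sigma_f$. Adding uniform noise to turn a discrete entropy into a differential entropy is a familiar device in information theory; see \cite{Massey}. Radii with integrable logarithm go back to Ma\~n\'e \cite{Mane}. The local injectivity estimate that determines our radii (Lemma \ref{lem:sep}) is standard, and estimates of this kind are also the starting point of \cite{LW18,LW}. Folding entropy under a {\it uniform} separation of preimages is studied in \cite{WZ}. What we add is the identity above and its use for Theorem \ref{thm1}. The proofs below use none of these works.

\medskip
\noindent{\it Remark:} For invariant measures, Lyapunov exponents are known to control the defect of semi-continuity of metric entropy and of partial entropy. See \cite{DM} for interval maps, \cite{LTTY} for $C^{1+\alpha}$ diffeomorphisms, and \cite{LY} for $C^{1+\alpha}$ maps. Theorem \ref{thm2} is a bound of this type for the folding entropy of measures that need not be invariant.

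\subsection{Interval maps and sharpness}
For interval maps, Liao and Wang combine Theorem \ref{thm1} with separate entropy and dimension formulas to obtain semi-continuity results for metric entropy and dimension. We do not reprove those formulas. On an interval one can take $N=1$ in Theorem \ref{thm2}, and we shall see that the coefficient $1/\alpha$ cannot be lowered when $1<r\le2$. The same example shows that Theorem \ref{thm1} is false for $C^1$ maps.

\medskip
Section \ref{sec:pre} recalls, with proof, the one property of relative entropy that we need. Theorem \ref{thm2}, Theorem \ref{thm1} and Corollary \ref{cor1} are proved in Section \ref{sec:usc}. The example is in Section \ref{sec:ex}.

\section{Preliminaries}\label{sec:pre}

\noindent{\it - Relative entropy.}
Let $P\ll Q$ be Borel probability measures on a compact metric space $X$, and let $h=dP/dQ$. With $0\log0=0$, their relative entropy is
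\[
R(P\|Q)=\int_X h\log h\,dQ=\int_X(h\log h-h+1)\,dQ\in[0,\infty].
\]
The following is a form of the Donsker--Varadhan formula; compare \cite[Lemma 1.4.3]{DE}.

\begin{pro}\label{prop:lsc}
For $P\ll Q$,
\[
R(P\|Q)=\sup_{\varphi\in C(X)}\Big\{\int\varphi\,dP-\int e^\varphi\,dQ+1\Big\}.
\]
In particular, $R$ is weak$^*$ lower semi-continuous on the set of pairs $(P,Q)$ with $P\ll Q$.
\end{pro}

\begin{proof}
The expression in braces equals $\int(h\varphi-e^\varphi+1)\,dQ$. For $a\ge0$, the concave function $t\mapsto at-e^t+1$ increases from $0$ to its supremum $a\log a-a+1$ as $t$ moves from $0$ to $\log a\in[-\infty,\infty)$. So the expression never exceeds $R(P\|Q)$, and by monotone convergence it tends to $R(P\|Q)$ along the truncations $\varphi_n$ of $\log h$ to $[-n,n]$. Each $\varphi_n$ is a $Q$-almost everywhere limit of continuous functions bounded by $n$. By dominated convergence, continuous functions therefore give the same supremum.
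\end{proof}

\section{Upper semi-continuity of folding entropy}\label{sec:usc}

Let $f$, $\alpha$ and $N$ be as in Theorem \ref{thm2}; such an $N$ exists by Whitney's embedding theorem. Let $B$ be the closed unit ball of $\R^N$, and let $\lambda$ be the Lebesgue measure on $B$, normalized so that $\lambda(B)=1$. After rescaling the embedding, we regard $M$ as a subset of the interior of $B$. The embedding need not be isometric, and $J$ still refers to the given Riemannian metric.

\subsection{Construction of disjoint balls}

\begin{lemma}\label{lem:sep}
There is $C>0$ such that $J(x)\le C|x-x'|^\alpha$ whenever $x\ne x'$ and $fx=fx'$.
\end{lemma}

\begin{proof}
Cover $M$ by the interiors of finitely many compact sets, each of which is convex in some chart and is mapped by $f$ into a single chart. As $J$ is bounded, we may assume that $|x-x'|$ is less than a Lebesgue number of the cover, so that $x$ and $x'$ lie in one of these sets. Passing to coordinates changes distances and Jacobians there only by bounded factors. In coordinates, let $L$ bound $\|Df\|$, let $K$ be an $\alpha$-H\"older constant of $Df$, and put $v=x'-x\neq0$. Then
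\[
|D_xf(v)|=|fx'-fx-D_xf(v)|\le K|v|^{1+\alpha}.
\]
So the least singular value of $D_xf$ is at most $K|v|^\alpha$, and $|\det D_xf|\le KL^{\dim M-1}|v|^\alpha$.
\end{proof}

For $x\in M$ put
\[
\rho(x)=cJ(x)^{1/\alpha},\qquad B_x=x+\rho(x)B,
\]
where $0<c\le\frac13C^{-1/\alpha}$ is so small that $B_x\subset B$ for all $x$. For $x,x'$ as in Lemma \ref{lem:sep}, both $\rho(x)$ and $\rho(x')$ are at most $|x-x'|/3$. Hence
\begin{equation}\label{disjoint}
\text{for each $y\in M$, the balls $B_x$ with $x\in f^{-1}y$ are pairwise disjoint.}
\end{equation}
Their volumes are
\begin{equation}\label{volume}
w(x):=\lambda(B_x)=c^NJ(x)^{N/\alpha}\le1.
\end{equation}
Finally, define the continuous map
\[
\Phi:M\times B\to M\times B,\qquad\Phi(x,u)=\big(fx,\ x+\rho(x)u\big).
\]

\subsection{A formula for the folding entropy}

\begin{pro}\label{prop:formula}
Let $\nu\in\cP(M)$ satisfy $\Lambda(\nu)>-\infty$. Then $\Phi(\nu\times\lambda)\ll f\nu\times\lambda$ and
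\begin{equation}\label{formula}
R\big(\Phi(\nu\times\lambda)\,\big\|\,f\nu\times\lambda\big)+F_f(\nu)=-N\log c-\frac N\alpha\,\Lambda(\nu).
\end{equation}
\end{pro}

\begin{proof}
By \eqref{volume}, the right side of \eqref{formula} equals $\int-\log w\,d\nu$. It is finite, so $\nu(\Sigma_f)=0$. For $x\notin\Sigma_f$, the map $u\mapsto x+\rho(x)u$ sends $\lambda$ to the measure with $\lambda$-density $\one_{B_x}/w(x)$. Disintegrating $\nu$, we see that $\Phi(\nu\times\lambda)$ has the density
\[
h(y,z)=\int_{M\setminus\Sigma_f}\frac{\one_{B_x}(z)}{w(x)}\,d\nu_y(x)
\]
with respect to $f\nu\times\lambda$.

For $f\nu$-almost every $y$, the measure $\nu_y$ is carried by $f^{-1}y\setminus\Sigma_f$ and $\int-\log w\,d\nu_y<\infty$. Fix such a $y$. By \eqref{disjoint}, the set $f^{-1}y\setminus\Sigma_f$ indexes disjoint balls of positive radius, so it is countable. The function $h(y,\cdot)$ equals $\nu_y\{x\}/w(x)$ on each of these balls $B_x$, and vanishes elsewhere. Therefore
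\[
\int_B h(y,z)\log h(y,z)\,d\lambda(z)
=\sum_{x\in f^{-1}y\setminus\Sigma_f}\nu_y\{x\}\log\frac{\nu_y\{x\}}{w(x)}
=-H(\nu_y)+\int-\log w\,d\nu_y.
\]
The left side is a relative entropy, hence non-negative, and so $H(\nu_y)$ is finite. Add $H(\nu_y)$ to both sides and integrate with respect to $f\nu$ to obtain \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Both terms on the left of \eqref{formula} are non-negative, so both are finite. Since $\Phi$ and $f$ are continuous, the measures $\Phi(\nu\times\lambda)$ and $f\nu\times\lambda$ depend continuously on $\nu$. By Proposition \ref{prop:lsc}, their relative entropy is lower semi-continuous in $\nu$. By \eqref{formula}, $F_f+\frac N\alpha\Lambda$ is a constant minus this relative entropy.
\end{proof}

\subsection{Measures with uniform degenerate rate}

\begin{lemma}\label{lem:cont}
The function $\Lambda$ is finite and continuous on the closure of $\cP_{\bar\eta}(f)$.
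\end{lemma}

\begin{proof}
Take $m$ so large that $J<1$ on $V_m$. Let $\theta_m$ equal $-\log J$ on $V_m$ and $0$ elsewhere. This function is non-negative and lower semi-continuous, so the inequality $\int\theta_m\,d\nu\le\eta_m$ passes from $\cP_{\bar\eta}(f)$ to its closure. Choose $t_m\in(0,1)$ with $J\ge t_m$ on the compact set $M\setminus V_m$. The continuous function $g_m=\log\max\{J,t_m\}$ satisfies $0\le g_m-\log J\le\theta_m$. Thus, on the closure, $\Lambda$ is within $\eta_m$ of the continuous function $\nu\mapsto\int g_m\,d\nu$. Since $\eta_m\to0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} and Corollary \ref{cor1}]
On the closure of $\cP_{\bar\eta}(f)$, the function $\Lambda$ is finite and continuous by Lemma \ref{lem:cont}, and $F_f+\frac N\alpha\Lambda$ is upper semi-continuous by Theorem \ref{thm2}. Hence $F_f$ and $e_f=F_f-\Lambda$ are upper semi-continuous there.
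\end{proof}

\section{An example on the interval}\label{sec:ex}

This section is not needed for the proofs above. As in \cite[Section 5]{LW}, we let small oscillations accumulate at a point. Our task is easier than the one there, because the measures need not be invariant.

\subsection{Description of the example}
Choose a $C^\infty$ function $\psi:\R\to[-\frac12,\frac12]$ of period $1$ that vanishes near the integers, with $\psi(\frac12)=0$ and $\psi'(\frac12)=1$. Fix $\alpha\in[0,1]$. For $n\ge1$ put $\ell_n=2^{-n^2}$ and $s_n=\ell_n^\alpha/n$. Define $f:[0,1]\to[0,1]$ by $f(0)=\frac12$ and
\[
f(x)=\tfrac12+s_n\ell_n\,\psi(x/\ell_n),\qquad x\in I_n=[2^{-n},2^{1-n}].
\]
The interval $I_n$ consists of $k_n=2^{n^2-n}$ full periods, and $f=\frac12$ near its endpoints. On $I_n$, the supremum norm and the $\alpha$-H\"older constant of $f'$ are $O(1/n)$. Hence $f$ is $C^{1+\alpha}$; in particular it is $C^1$ for $\alpha=0$ and $C^2$ for $\alpha=1$.

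At the midpoints of the $k_n$ periods in $I_n$ we have $f=\frac12$ and $f'=s_n$. Let $\nu_n$ be the uniform probability measure on these points, and set
\[
\mu=\nu_1=\delta_{3/4},\qquad\mu_n=(1-n^{-2})\mu+n^{-2}\nu_n\quad(n\ge2).
\]

\subsection{Analysis of the example}
Clearly $\mu_n\to\mu$. All these measures are carried by $f^{-1}(\frac12)$, so their folding entropies are their Shannon entropies. Thus $F_f(\mu)=0$, while
\[
F_f(\mu_n)=\frac{\log k_n}{n^2}+o(1)\to\log2,\qquad
\Lambda(\mu_n)-\Lambda(\mu)=\frac{\log(s_n/s_1)}{n^2}\to-\alpha\log2.
\]

If $0<\alpha\le1$, it follows that $F_f+p\Lambda$ is not upper semi-continuous at $\mu$ for any $p<1/\alpha$. So the coefficient in Theorem \ref{thm2} is optimal for $C^r$ interval maps with $1<r\le2$.

If $\alpha=0$, then $s_n=1/n$, and the numbers $a_{m,n}=\big|\int_{V_m}\log|f'|\,d\mu_n\big|$ are at most $n^{-2}\log n$. For fixed $n$ they vanish once $m$ is large, because $\mu_n$ has finite support disjoint from $\Sigma_f$. Hence $\eta_m=\frac1m+\sup_n a_{m,n}$ tends to zero. The set $\cP_{\bar\eta}(f)$ contains every $\mu_n$, and it contains $\mu$ because $f'(\frac34)=1$. So Theorem \ref{thm1} does not extend to $r=1$.

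\end{document}
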